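# Long-wave theory of bounded two-layer films with mean flow: Variational form and long-time evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two immiscible liquid layers between rigid plates in three dimensions. The known variational equation for their interface omits a nonlocal mean flow. First, we show that the complete long-wave equations, including thermocapillarity, are a gradient dynamics for the same energy. Second, we obtain the relaxation rate of a bent wall, construct weak solutions for all times, and show that patterns coarsen no faster than $t^{1/3}$ in a time-averaged sense. Finally, we prove matching upper and lower bounds for the relaxation time of a non-circular pattern of size $\ell$. For precursor films of thickness $\delta$ and $\ell\gg\delta^{-2}$, this time is of order $\ell^3$ with the mean flow and of order $\min(\ell^4,\ell^3/\delta^3)$ without it. The mean flow thus leaves the equilibria unchanged but controls the motion of such patterns.

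## I. Introduction

Long-wave models reduce the hydrodynamics of a thin film to an equation for its thickness [1]. They are particularly useful when they possess an energy, which identifies the equilibria and constrains the coarsening of drops, holes and mazes.

For two liquids between rigid plates, such a model was derived by Merkt et al. [2]. They wrote it in variational form and estimated coarsening exponents between $0.04$ and $0.27$ numerically. In three dimensions, however, the total flux of the two layers need not vanish. They found this mean flow to be weak in their runs, dropped it, and left its effects as an open problem. Their energy principle was therefore established only for a truncated equation.

A similar flux occurs in binary mixtures. E and Palffy-Muhoray [3] proposed a Cahn–Hilliard model with solenoidal total flux. Otto and E [4] argued formally that this flux adds Hele-Shaw motion, which survives when diffusion through the bulk phases is suppressed. Their picture is the closest precursor of ours. For linear mobilities, Cancès et al. [5] constructed weak solutions. They noted that the instantaneous dissipation exceeds that of the local model and observed a faster relaxation numerically.

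Rigorous upper bounds on coarsening go back to Kohn and Otto [6]. They were extended to temperature-dependent degenerate mobilities by Novick-Cohen and Shishkov [7], to droplets by Otto et al. [8], and to mixtures with flow in Ref. [9]. Such bounds cannot show that one model is faster than another. Kroemer and Laux [10] obtained Hele-Shaw flow from a local degenerate model, assuming convergence of the energies. We know of no earlier proof that a solenoidal total flux changes the relaxation time scale, for either mixtures or films.

The present work retains the mean flow. In Section II we show that the complete model is variational, even under heating. Section III treats linear stability, existence and coarsening. Our main result, the two-sided estimate (18), is proved in Section III D. It combines the relative energy of Fischer et al. [11] and the passage to the first variation of length due to Luckhaus and Modica [12] with new bounds on the dissipation that are uniform in the precursor thickness. Section IV summarizes the results and their limits. Three technical steps are given in the Appendices.

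## II. Governing equations

### A. Evolution equation

The plates are at $z=0$ and $z=d$, the interface is at $z=h(x,y,t)$, and $\mu$ is the ratio of upper to lower viscosity. We write $w=d-h$ and $r=hw$. The units are those of Ref. [2], with lateral lengths and time rescaled so that the capillary coefficient is one.

Let $\Pi=\tilde P_1-\tilde P_2$ be the jump of the reduced pressure and $\mathcal T$ the tangential force at the interface. Let $j$ be the flux of the lower liquid and $J$ the total flux. Before any truncation, the long-wave equations in the Appendix of Ref. [2] read

$$\partial_th+\nabla\cdot j=0,\qquad j=\phi J-Q\nabla\Pi-Q_2\mathcal T,\tag{1}$$

$$J=-K\,(\nabla\tilde P_2+\phi\nabla\Pi-F_2\mathcal T),\qquad\nabla\cdot J=0,\tag{2}$$

with

$$K=\frac{N}{12\mu(\mu h+w)},\qquad\phi=\frac{\mu h^2(\mu h^2+4r+3w^2)}{N},\qquad Q=\frac{r^3(\mu h+w)}{3N},$$

$$Q_2=\frac{r^2(\mu h^2-w^2)}{2N},\qquad F_2=\frac{6\mu dr}{N},\qquad N=\mu^2h^4+w^4+2\mu r(2h^2+3r+2w^2).\tag{3}$$

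In the notation of Ref. [2], $K=-A$, $\phi=1-F_1$ and $Q=Q_1$. We call Eqs. (1) and (2) the *complete model*. Setting $J=0$ in Eq. (1) and dropping Eq. (2) gives the *local equation* studied there.

Throughout, $c$ and $C$ denote positive constants, and $a\asymp b$ means that $a/b$ lies between two such constants. On $[0,d]$ we have $K\asymp1$ and $Q\asymp r^3$. The smooth function $\phi$ increases strictly from $0$ to $1$, since with $u=h/w$

$$\frac{\phi}{1-\phi}=\frac{\mu(\mu u^2+4u+3)}{u^{-2}+4\mu u^{-1}+3\mu}.$$

All fields are periodic on a square $\Omega$, and $\langle\cdot\rangle$ denotes the spatial mean. One may instead prescribe $\langle J\rangle=0$ and allow a linear part in the pressure, without changing the arguments.

### B. Specific effects

Thermocapillarity gives $\mathcal T=\tau(h)\nabla h$ with $\tau=M\lambda d/(\lambda h+w)^2$. Together with capillarity, gravity, an electric field and the disjoining pressures, it yields [2]

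$$\nabla\Pi+\frac{Q_2}{Q}\mathcal T=\nabla p,\qquad p=-\nabla^2h+V'(h),\tag{4}$$

where

$$V=V_0+\frac{H_1}{2h^2}+\frac{H_2}{2w^2},\qquad V_0''=(1-\rho)G-\frac{\varepsilon(\varepsilon-1)^2U^2}{(\varepsilon h+w)^3}+\frac{Q_2\tau}{Q}.\tag{5}$$

Here $G$, $M$ and $U$ are the gravity number, the Marangoni number and the voltage. The ratios of densities, thermal conductivities and permittivities are $\rho$, $\lambda$ and $\varepsilon$. The Hamaker constants $H_1,H_2$ are positive. Note that $V_0''=O(1/r)$.

### C. Energy

The field $p$ is the variational derivative of

$$E=\int_\Omega\Big[\tfrac12|\nabla h|^2+V(h)\Big].$$

Heating keeps the film out of equilibrium, so there is no thermodynamic reason for $E$ to decrease once $J$ is included. However, Eq. (4) gives

$$\phi\nabla\Pi-F_2\mathcal T=\phi\nabla p-(\phi Q_2/Q+F_2)\,\tau\nabla h,$$

and the last term is the gradient of a function of $h$. We absorb it in the pressure

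$$P=\tilde P_2-\int^h(\phi Q_2/Q+F_2)\,\tau\,dh .$$

The complete model then becomes, exactly,

$$\partial_th+\nabla\cdot j=0,\qquad j=\phi J-Q\nabla p,\qquad J=-K(\nabla P+\phi\nabla p),\qquad\nabla\cdot J=0.\tag{6}$$

Since $\int J\cdot\nabla P=0$, we have $\int\phi J\cdot\nabla p=-\int|J|^2/K$. Hence

$$\frac{dE}{dt}=\int j\cdot\nabla p=-\mathcal D,\qquad\mathcal D=\int\Big[Q|\nabla p|^2+\frac{|J|^2}{K}\Big].\tag{7}$$

Eliminating $P$ gives the single closed equation $\partial_th=-\mathcal M\,\delta E/\delta h$. Its mobility is the symmetric operator defined by

$$(p,\mathcal Mp)=\min_P\int\Big[Q|\nabla p|^2+K|\nabla P+\phi\nabla p|^2\Big].\tag{8}$$

*Thus the complete model is a gradient dynamics for the energy of the local equation.* The local mobility $\mathcal M_0$ is obtained by omitting the second term, so $\mathcal M\ge\mathcal M_0$. The derivation holds for any function $\tau(h)$.

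## III. Results and discussion

### A. Material parameters

For large patterns we assume that $V$ admits a Maxwell construction. Subtracting the double tangent gives a potential $W\ge0$ that vanishes only at two thicknesses $h_1<h_2$. We replace $V$ by $W$, which shifts $E$ and $p$ by constants, and write $[h]=h_2-h_1$.

The precursor thickness enters through a parameter $0<\delta\le1$. We require, with $c$, $C$ and $\theta>0$ independent of $\delta$:

- **(W1)** Both $h_1$ and $d-h_2$ lie between $4\theta\delta$ and $C\delta$, and $[h]\ge c$.
- **(W2)** $W\ge c\,(h-h_1)^2(h-h_2)^2/r$.
- **(W3)** $|W'|\le C(1+\delta^3r^{-3})$. Moreover, $-W'\ge c\delta^3r^{-3}$ for $h\le2\theta\delta$, and $W'\ge c\delta^3r^{-3}$ for $w\le2\theta\delta$.

Two cases are covered.

1. Any fixed potential (5), heated or not, with $W''(h_1),W''(h_2)>0$ satisfies the conditions with $\delta=1$.
2. Isothermal films with $V_0''<0$, that is, Rayleigh–Taylor or electrically unstable films, satisfy them for $H_1,H_2\propto\delta^3$ and all small $\delta$ (Appendix C).

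We record three consequences. If $h\ge2h_1$ and $w\ge2(d-h_2)$, then (W2) gives $W\ge cr$. Otherwise $r\le C\delta$. Therefore

$$Q\le C(\delta^3+W).\tag{9}$$

Next, let $g$ have a Lipschitz constant at most $C$, with $g(h_1)=h_1$ and $g(h_2)=h_2$. Then

$$|h-g(h)|\le C|h-h_1||h-h_2|\le C\sqrt{rW}.\tag{10}$$

Finally, define $\psi$ by $\psi(h_1)=0$, with $\psi'=\sqrt{2W}$ on $[h_1,h_2]$ and $\psi'=0$ elsewhere. The line tension of a wall between the two phases is $\sigma=\psi(h_2)$. By (W2) and (W3), $\sigma\asymp1$ and $\psi'\le C$. Also $\int|\nabla\psi(h)|\le E$.

### B. Linear stability

#### 1. General steady states

By Eq. (7), a state is steady exactly when $p$ is constant, and then $J=0$. The two models therefore share all equilibria.

A perturbation $\eta$ of zero mean obeys $\partial_t\eta=-\mathcal M\mathcal L\eta$, where $\mathcal L=-\nabla^2+V''(h)$. Its decay rates are the min-max values of $(\eta,\mathcal L\eta)/(\eta,\mathcal M^{-1}\eta)$. They are real. Since $\mathcal M^{-1}\le\mathcal M_0^{-1}$, each has the same sign as its local counterpart and at least the same modulus.

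For a flat film, $P=-\phi p$ at linear order, so $J=0$. The thresholds and growth rates of Ref. [2] are thus unchanged.

#### 2. Bending of a wall

Fix $W$, and let $h_s(x)$ with $h_s'=\sqrt{2W(h_s)}$ be a straight wall in the infinite plane. *Perturbations of transverse wavenumber $k\to0^+$ have the slowest decay rate*

$$\gamma(k)=\frac{\sigma\Lambda}{[h]^2}\,k^3\,(1+o(1)),\qquad\Lambda=\Lambda_0+\frac{[\phi]^2}{1/K(h_1)+1/K(h_2)},\tag{11}$$

*where $\Lambda_0=Q(h_1)+Q(h_2)$ and $[\phi]=\phi(h_2)-\phi(h_1)$. For the local equation, $\Lambda$ is replaced by $\Lambda_0$.*

To prove this, we use the dual form of the Rayleigh quotient at wavenumber $k$,

$$\frac1\gamma=\sup_p\frac{(p,\mathcal L_k^{-1}p)}{(p,\mathcal M_kp)}.$$

The operator $\mathcal L_0$ has the positive zero mode $h_s'$, with $\|h_s'\|^2=\sigma$, followed by a spectral gap. Since $\mathcal L_k=\mathcal L_0+k^2$,

$$(p,\mathcal L_k^{-1}p)=\frac{(p,h_s')^2}{\sigma k^2}+O(\|p\|^2).$$

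Moreover, $(p,\mathcal M_kp)\ge k^2\|p\|^2\min Q(h_s)$. It follows that

$$\frac1\gamma=\frac{[h]^2}{\sigma k^2m(k)}+O(k^{-2}),$$

where $m(k)$ is the minimum of $(p,\mathcal M_kp)$ subject to $(p,h_s')=[h]$. With $kx$ as the coordinate, Eq. (8) shows that $m(k)/k$ is the constrained minimum over $p$ and $P$ of

$$\int\Big\{Q\,(p'^2+p^2)+K\big[(P'+\phi p')^2+(P+\phi p)^2\big]\Big\}.$$

These forms are uniformly bounded and coercive on $H^1\times H^1$. As $k\to0$, their coefficients converge pointwise to step functions, and the constraint converges in $H^{-1}$ to $p(0)=1$. The Lax–Milgram estimate and dominated convergence give convergence of the minima.

In the limit, $p$ and $P+\phi p$ decay exponentially on each half-line. The minimum is

$$\Lambda_0+\min_{P(0)}\sum_{i=1,2}K(h_i)\big(P(0)+\phi(h_i)\big)^2=\Lambda .$$

This proves Eq. (11). Omitting the $K$ terms gives the local result.

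As $\delta\to0$, $\Lambda_0=O(\delta^3)$, whereas $\Lambda$ tends to the Hele-Shaw value $d^3/[12(1+\mu)]$. For the maze parameters of Ref. [2] ($d=2$, $G=5$, $\rho=1.826$, $\mu=0.1826$, $H_1=H_2=0.01$), Eqs. (3) and (5) give:

| Phase | $h$ | $Q$ | $K$ | $\phi$ |
|---|---|---|---|---|
| 1 | 0.141 | $9.0\times10^{-4}$ | 3.07 | 0.003 |
| 2 | 1.859 | $2.5\times10^{-3}$ | 1.08 | 0.963 |

Thus $\Lambda\approx0.74$ and $\Lambda_0\approx3.4\times10^{-3}$. In the limit $k\to0$, the local equation underestimates the relaxation rate by a factor of more than 200.

### C. Implications of the variational formulation

#### 1. Solutions for all times

*For every potential (5) and all initial data of finite energy, both models have a weak solution for all $t\ge0$* (Appendix A). By this we mean the following.

- The profile $h$ is continuous in time with values in $L^2$.
- For almost every $t$, $h(t)\in H^3$ and $0<h(t)<d$ everywhere. Thus $p$, $J$ and $j$ are defined by Eqs. (4) and (6), with $J=0$ in the local case.
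- The flux $j$ is square integrable, and $\partial_th+\nabla\cdot j=0$ holds in the sense of distributions.
- For $t_0=0$ and almost every $t_0>0$, and for all $t>t_0$,

$$E(t)+\int_{t_0}^t\mathcal D\,dt'\le E(t_0).\tag{12}$$

The estimates below hold for every such solution.

#### 2. Bound on coarsening

We treat both models together by setting

$$b=1\quad\text{(complete model)},\qquad b=\delta^3\quad\text{(local equation)}.$$

Let $e=E/|\Omega|$. For a pattern of well-separated walls, $\sigma/e$ is the area per unit wall length, so $1/e$ measures the pattern size. Cauchy–Schwarz and Eq. (9) give

$$\langle|j|\rangle\le C\big[(b+e)\,\mathcal D/|\Omega|\big]^{1/2}.\tag{13}$$

Assume $\langle h\rangle=1$ and $h_1+c\le1\le h_2-c$, and define

$$L=\sup_{|\nabla\zeta|\le1}\langle(h-1)\zeta\rangle,\qquad\bar e(T)=\Big(\frac1T\int_0^Te^{5/2}\,dt\Big)^{2/5}.$$

*Then, with $C$ independent of the system size and of $\delta$,*

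$$\frac1{\bar e(T)}\le C\big[1+L(0)+T^{1/4}+(bT)^{1/3}\big].\tag{14}$$

The proof follows Kohn and Otto [6]. The quantity $(h-1)(\psi(h)-\psi(1))$ is nonnegative and bounded below away from $h=1$. Near $h=1$ we have $W\ge c$. Hence $\langle(h-1)\psi(h)\rangle\ge c-Ce$.

Mollifying $\psi(h)$ on a scale $R$ gives a function $\zeta$ with $|\nabla\zeta|\le C/R$ and $\langle|\zeta-\psi(h)|\rangle\le Re$. Therefore $CL/R\ge c-Ce-CRe$. Choosing $R$ as a small multiple of $1/e$ gives

$$eL\ge c\qquad\text{whenever }e\le e_0,\tag{15}$$

for some constant $e_0>0$.

By Eq. (12), $\bar e\ge e(T)$, so Eq. (14) is immediate if $e(T)>e_0$. Otherwise we use $L(T)\le L(0)+\int_0^T\langle|j|\rangle\,dt$. For $q=0,1$, Cauchy–Schwarz and Eq. (12) give

$$\int_0^T\Big(\frac{e^q\mathcal D}{|\Omega|}\Big)^{1/2}dt\le\big(T\bar e^{5/2}\big)^{1/2}\Big(\int_{e(T)}^\infty y^{q-5/2}\,dy\Big)^{1/2}\le CT^{1/2}\bar e^{5/4}e(T)^{(2q-3)/4}.$$

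We insert this and Eq. (13) in Eq. (15), and again use $e(T)\le\bar e$. The result is

$$c\le\bar eL(0)+C(bT\bar e^3)^{1/2}+C(T\bar e^4)^{1/2}.$$

One of the three terms is at least $c/3$, which proves Eq. (14).

The local equation is therefore limited to $t^{1/4}$ until $t\asymp\delta^{-12}$, and to $\delta t^{1/3}$ afterwards. The bound for the complete model is $t^{1/3}$, with no small prefactor. We next show that this difference of time scales is real.

### D. Long-time evolution

#### 1. Relaxation of a large pattern

Fix a region $S$ in the periodic unit square, with smooth boundary $\Gamma$ of length $|\Gamma|$. Assume that at least one component of $\Gamma$ has nonconstant curvature. This excludes only arrangements of circles and straight lines.

Let $\Omega$ have side $\ell$. Put $h_S=h_2$ on the dilated region $\ell S$, and $h_S=h_1$ elsewhere. We take any initial data with

$$E(0)\le\ell\,(\sigma|\Gamma|+\nu),\qquad\langle|h(0)-h_S|\rangle\le\nu.\tag{16}$$

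Their mean thickness need not equal one. For each $\nu>0$, such data exist for all large $\ell$, uniformly in $\delta$. Indeed, one can place the profile $h'=(2W+\nu_1^2)^{1/2}$ across $\ell\Gamma$, with $\nu_1\ll\nu$. It has width at most $d/\nu_1$ and energy at most $\sigma+d\nu_1$ per unit length.

Define the scaled energy loss and the scaled time by

$$\Delta(t)=\frac{E(0)-E(t)}{\ell},\qquad s=\Big(b+\frac1\ell\Big)\frac t{\ell^3}.\tag{17}$$

*There are positive constants $\nu_0,s_0,C_0,c,C$, depending only on $S$, $d$, $\mu$ and the constants in (W1)–(W3), such that both models satisfy*

$$\boxed{\;c\,s\le\Delta(t)\le C\,(s+\nu+\ell^{-1/2})\;}\tag{18}$$

*whenever $\nu\le\nu_0$, $\ell\ge C_0\delta^{-2}$ and $s\le s_0$.*

In the proof, fixed smooth functions on the unit square are evaluated at $x/\ell$. We use throughout that $E\le C\ell$.

#### 2. Upper bound

For a fixed smooth $\zeta$, the conservation law and Eqs. (12) and (13) give

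$$|\langle(h(t)-h(0))\zeta\rangle|\le\frac C\ell\int_0^t\langle|j|\rangle\,dt'\le C\sqrt{s\Delta}.$$

Eq. (10), applied to $g=h_1+[h]\psi/\sigma$, gives $\langle|h-g(h)|\rangle\le C\ell^{-1/2}$. Together with Eq. (16), this yields

$$\langle\psi(h)\zeta\rangle=\sigma\int_S\zeta+O(\omega),\qquad\omega=\nu+\ell^{-1/2}+\sqrt{s\Delta}.$$

Let $\mathbf n$ be the inner normal of $S$. Taking $\zeta$ to be the divergence of a fixed smooth vector field $\mathbf u$, we obtain

$$\frac1\ell\int\mathbf u\cdot\nabla\psi(h)=\sigma\int_\Gamma\mathbf u\cdot\mathbf n+O(\omega).\tag{19}$$

Choose a smooth field $\xi$ with $|\xi|\le1$ and $\xi=\mathbf n$ on $\Gamma$. Since $\psi'^2\le2W$,

$$\tfrac12|\nabla h-\psi'\xi|^2\le\tfrac12|\nabla h|^2+W-\xi\cdot\nabla\psi(h).$$

Integration and Eqs. (16) and (19) give

$$\Delta+\frac1{2\ell}\int|\nabla h-\psi'\xi|^2\le C\omega.\tag{20}$$

Young's inequality applied to $\sqrt{s\Delta}$ now shows that both $\Delta$ and $\omega$ are at most $C(s+\nu+\ell^{-1/2})$. This is the upper bound in Eq. (18).

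#### 3. Lower bound

We first show that a force of order one continues to act on the pattern. Let $B=\nabla^\perp f=(\partial_yf,-\partial_xf)$ for a smooth function $f$ on the periodic unit square. Since $B$ is solenoidal,

$$I_\Gamma=\int_\Gamma n_i\,\partial_iB_k\,n_k$$

is minus the first variation of the length. Up to sign it equals $\int_\Gamma\kappa f'$, where $\kappa$ is the curvature and the prime denotes the derivative in arclength. We choose $f=\kappa'$ on $\Gamma$, so that $|I_\Gamma|=\int_\Gamma\kappa'^2>0$.

For almost every time, integration by parts gives

$$I:=-\int h\,B\cdot\nabla p=\int p\,B\cdot\nabla h=\frac1\ell\int\partial_ih\,(\partial_iB_k)\,\partial_kh,$$

where $B$ is differentiated on the unit square. By Eq. (20), replacing the first factor $\partial_ih$ with $\psi'\xi_i$ costs $O(\sqrt\omega)$. Eq. (19) with $u_k=\xi_i\partial_iB_k$ then gives $I=\sigma I_\Gamma+O(\sqrt\omega)$. Taking $\nu_0$ and $s_0$ small and $C_0$ large, we conclude that

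$$|I|\ge c.\tag{21}$$

We claim that this forces

$$\mathcal D\ge c\,(b+1/\ell)\,\ell^{-2}.\tag{22}$$

We may assume $\mathcal D\le\ell^{-2}$, since otherwise the claim is immediate. The difficulty is that the mobility degenerates near the plates. Appendix B shows that this region is controlled:

$$X:=\int_{\{\min(h,w)<\theta\delta\}}r^{-3}\le C\ell\delta^{-4}.\tag{23}$$

Let $g$ be as in Eq. (10). On the set in Eq. (23) we have $|h-g|\le C\delta$. Elsewhere $r\ge c\delta$, and so $(h-g)^2/Q\le CW/\delta^2$. Because $\ell\ge C_0\delta^{-2}$, it follows that

$$\int\frac{(h-g)^2}Q\le C(\delta^{-2}E+\delta^2X)\le C\ell^2,\qquad\int\frac1Q\le C(\ell^2\delta^{-3}+X)\le C\ell^2\delta^{-3}.\tag{24}$$

The first inequality and Cauchy–Schwarz give

$$I=-\int g(h)\,B\cdot\nabla p+O(\ell\sqrt{\mathcal D}).\tag{25}$$

The choice of $g$ now selects the transport mechanism.

*Complete model.* Take $g=h_1+\alpha(\phi-\phi(h_1))$ with $\alpha=[h]/[\phi]\le C$. The field $B$ is orthogonal to gradients, so Eq. (6) gives

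$$\int g\,B\cdot\nabla p=-\alpha\int\frac{B\cdot J}K=O(\ell\sqrt{\mathcal D}).$$

Eqs. (21) and (25) yield $\mathcal D\ge c\ell^{-2}$.

*Local equation.* The second inequality in Eq. (24) gives $|I|\le C\ell\delta^{-3/2}\sqrt{\mathcal D}$. Hence $\mathcal D\ge c\delta^3\ell^{-2}$, which represents flow through the precursor films.

Next, take $g$ continuous, linear on the middle third of $[h_1,h_2]$, and constant on either side of it. Then $Q\ge c$ wherever $g'\ne0$. On $\Omega$ we have $B=\ell\,\nabla^\perp[f(x/\ell)]$, so

$$\int g\,B\cdot\nabla p=-\ell\int f\,g'(h)\,\nabla^\perp h\cdot\nabla p=O(\ell\sqrt{E\mathcal D})=O(\ell^{3/2}\sqrt{\mathcal D}).$$

Hence also $\mathcal D\ge c\ell^{-3}$, which represents flow along the walls.

This proves Eq. (22) for both models. Integrating it in Eq. (12) gives $\Delta\ge cs$ and completes the proof of Eq. (18).

#### 4. Comparison of the two models

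Let $t_*$ be the first time at which $\Delta$ reaches the fixed value $cs_0$ from Eq. (18). For sufficiently small $\nu$ and large $\ell\ge C_0\delta^{-2}$, Eq. (18) confines the corresponding $s$ between two positive constants. Therefore

$$t_*\asymp\ell^3\quad\text{(complete model)},\qquad t_*\asymp\min\big(\ell^4,\ \ell^3/\delta^3\big)\quad\text{(local equation)}.\tag{26}$$

For $\delta^{-2}\ll\ell\ll\delta^{-3}$, the mean flow changes the exponent from four to three. For larger patterns it shortens the time by a factor of order $\delta^{-3}$.

The profiles also separate. Start both models from the same data and consider the time $t=s_0\ell^3/2$. For the complete model,

$$\frac1\ell\int\xi\cdot\nabla\psi(h)\le\frac E\ell\le\sigma|\Gamma|+\nu-\frac{cs_0}2.$$

For the local solution $h_{\rm loc}$, Eq. (19) bounds the same integral from below by $\sigma|\Gamma|-C(\delta^3+\nu+\ell^{-1/2})$. Integrating the difference by parts, we obtain for small $\delta$ and $\nu$

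$$\langle|h-h_{\rm loc}|\rangle\ge c.$$

The error made by dropping the mean flow is thus of order one.

## IV. Conclusion

We have shown that the variational form of the bounded two-layer model requires no truncation. With the mean flow included, the same energy decreases under gravity, thermocapillarity and electrostatic forces. The equilibria and their linear stability are those of the local equation.

The dynamics is different. A large non-circular pattern relaxes on the time scale $\ell^3$, uniformly in the precursor thickness, whereas the local equation needs $\min(\ell^4,\ell^3/\delta^3)$. The same scales appear in the coarsening bound (14). This establishes, for the film, the separation of time scales that Otto and E [4] predicted formally for mixtures. Coarsening exponents of mazes should therefore be determined from the complete model.

The results have definite limits. They concern the long-wave equations, which we take from Ref. [2]. Uniformity in $\delta$ was verified for isothermal films; under heating the results hold for each fixed parameter set with a nondegenerate Maxwell construction. Uniqueness of weak solutions is not claimed.

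Eq. (26) gives the time needed to lose a fixed fraction of the energy. It does not prove that typical solutions follow $t^{1/3}$ indefinitely, and it does not cover arrays of circular drops. Likewise, Eq. (11) is a long-wavelength limit and does not quantify the error in the particular runs of Ref. [2].

## Appendix A: Existence of weak solutions

We adapt the energy and entropy method of Bernis and Friedman [13] and Elliott and Garcke [14]. As in Ref. [5], the solenoidal flux drops out of the entropy balance. Constants here may depend on the data and the time interval $[0,T]$, but not on the index $n$. We add a constant to make $V\ge0$.

**Truncation.** Let $T_n$ be the projection onto $[1/n,d-1/n]$. Replace $Q$, $K$ and $\phi$ by their compositions with $T_n$. Continue $V$ outside this interval by its second-order Taylor polynomials, and call the result $V_n$. For large $n$,

$$V_n\ge V\circ T_n,\qquad V_n''\ge c\,r(T_nh)^{-4}-C,\qquad V_n\le C(1+V)\ \text{ on }(0,d).$$

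In particular, the initial energies converge by dominated convergence.

For fixed $n$, use a Fourier–Galerkin approximation for $h$ and $p$, and solve the uniformly elliptic equation for $P$ exactly. Eq. (7) holds for this approximation. It bounds $h$ in $L^\infty H^1\cap L^2H^3$ and $\partial_th$ in $L^2H^{-1}$. The Aubin–Lions lemma gives a solution $h_n$ of the truncated problem. Its regularity justifies both the energy equality and the following use of the chain rule.

**Entropy.** Let $\Sigma_n''=1/Q(T_nh)$, with $\Sigma_n=\Sigma_n'=0$ at $d/2$, and test the equation with $\Sigma_n'(h_n)$. The mean-flow term has the form $\int J_n\cdot\nabla(\text{function of }h_n)$ and vanishes. Hence

$$\frac d{dt}\int\Sigma_n(h_n)+\int\Big[(\nabla^2h_n)^2+V_n''|\nabla h_n|^2\Big]=0.$$

The initial entropy is bounded, because $0\le\Sigma_n\le C/r$ on $(0,d)$. Put $u_n=1/r(T_nh_n)$. The two balances give

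$$\int_0^TZ_n\,dt\le C,\qquad Z_n=\|h_n\|_{H^2}^2+\|u_n\|_{H^1}^2+\mathcal D_n.$$

Also $\|j_n\|_{L^2}^2\le C\mathcal D_n$. A subsequence therefore converges in $C([0,T];L^2)$, and weakly in $H^1$ at every time, to a function $h$. A diagonal argument covers all $T$.

**Separation from the plates.** Fix $t$ and suppose that $Z_n(t)\le R$ along a subsequence. Then $h_n$ is bounded in $C^{1/2}$ and $u_n$ is bounded in $L^5$. Let $m$ be the minimum of $r(T_nh_n)$. This function is at most $2m$ on a disc of radius $c(R)m^2$. Hence $\int u_n^5\ge c(R)/m$, and $m$ is bounded below in terms of $R$.

For large $n$ the truncation is therefore inactive at time $t$. The bound on $\mathcal D_n$ then controls $p_n$ in $H^1$ and $h_n$ in $H^3$. Along this subsequence the coefficients converge uniformly, and

$$j_n(t)\rightharpoonup j[h(t)]\ \text{ in }L^2,\qquad E_n(t)\to E(t),\qquad\mathcal D(t)\le\liminf\mathcal D_n(t).$$

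By Fatou's lemma, such a subsequence exists for almost every $t$. This gives the stated regularity and separation.

**Passage to the limit.** The set of times with $Z_n>R$ has measure at most $C/R$. Consequently $E_n$, and $j_n$ tested against any smooth field, converge in measure in time. With the $L^2$ bound, this identifies the weak limit of $j_n$ as $j[h]$. After a further extraction, $E_n(t_0)\to E(t_0)$ for almost every $t_0$.

For every $\beta>0$ we have $\mathcal D\le\liminf(\mathcal D_n+\beta Z_n)$ almost everywhere. Also $E(t)\le\liminf E_n(t)$ for every $t$, by weak lower semicontinuity and Fatou's lemma. Passing to the limit in the energy equality and then letting $\beta\to0$ gives Eq. (12). The local equation is treated identically with $J_n=0$.

## Appendix B: The region near the plates

We prove Eq. (23), assuming $E\le C\ell$, $\mathcal D\le\ell^{-2}$ and $\ell\ge C_0\delta^{-2}$. At the times considered, $X$ is finite.

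Let $\chi(h)$ be nondecreasing and piecewise linear. It equals $-1$ for $h\le\theta\delta$, zero for $\min(h,w)\ge2\theta\delta$, and $+1$ for $w\le\theta\delta$. By (W3),

$$\int p\,\chi(h)=\int\big[\chi'|\nabla h|^2+W'\chi\big]\ge c\delta^3X.$$

Where $\chi(h)\ne0$, conditions (W1) and (W2) give $W\ge c\delta$. The area $a$ of this set is therefore at most $C\ell/\delta$.

Solve $-\nabla^2v=\chi(h)-\langle\chi(h)\rangle$ periodically. The gradient of the periodic Green function is at most $C/|x|$, uniformly in $\ell$. Hence $|\nabla v|\le C\sqrt a$. By (W3),

$$|\langle p\rangle|=|\langle W'\rangle|\le C(1+\delta^3X/\ell^2).$$

We write $\int p\chi=\langle p\rangle\int\chi+\int\nabla p\cdot\nabla v$ and use $\int|\nabla p|\le\mathcal D^{1/2}(\int1/Q)^{1/2}$. This gives

$$c\delta^3X\le Ca\Big(1+\frac{\delta^3X}{\ell^2}\Big)+\frac{C\sqrt a}\ell\,(\ell^2\delta^{-3}+X)^{1/2}.$$

Since $a/\ell^2\le C/C_0$, the term linear in $X$ can be absorbed for large $C_0$. Young's inequality absorbs the term in $\sqrt X$. We obtain

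$$\delta^3X\le C\big(a+\sqrt a\,\delta^{-3/2}+a\ell^{-2}\delta^{-3}\big)\le C\ell/\delta,$$

where the last step uses $\ell\ge\delta^{-2}$. This is Eq. (23).

## Appendix C: Maxwell construction for thin precursor films

Let $V_0\in C^2[0,d]$ be strictly concave, and let $H_i$ be fixed positive multiples of $\delta^3$. The slope $\lambda_0$ of the chord of $V_0$ satisfies $V_0'(0)>\lambda_0>V_0'(d)$.

Take $\lambda_L$ close to $\lambda_0$ and $\delta$ small. On a fixed small interval $(0,h_*]$, the function $y=V_0'-\lambda_L+H_2/w^3$ satisfies $y\asymp1$ and $|y'|\le C$. Thus

$$h^3(V'-\lambda_L)=h^3y-H_1$$

has a derivative of order $h^2$ and a single zero $h_1\asymp\delta$. It follows that $V'-\lambda_L\asymp1-h_1^3/h^3$. By integration, $V-\lambda_Lh$ exceeds its value at $h_1$ by an amount of order

$$\frac{(h-h_1)^2(2h+h_1)}{2h^2}\ge\frac{(h-h_1)^2}h.$$

The same argument applies at the upper plate.

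The two minimum values depend continuously on $\lambda_L$ and differ by $(\lambda_0-\lambda_L)d+O(\delta)$. They therefore coincide for some $\lambda_L=\lambda_0+O(\delta)$, which defines $W$. Away from the plates, strict concavity gives $W\ge c$, and $W'$ is bounded. These estimates are (W1)–(W3).
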